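\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bb}{\mathbb}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
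\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dv}{div}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Good reduction via fixed points and $(-2)$-classes]{The good reduction of generalized Kummer surfaces via fixed points and $(-2)$-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhao's criterion for the good reduction of a generalized Kummer surface, for an abelian surface with ordinary reduction and a cyclic group of order divisible by the residue characteristic. When the criterion holds, we blow up the abelian scheme until its quotient is smooth. When it fails, we exhibit a $(-2)$-class that rules out any smooth model. The proof needs neither the singularities of the quotient in positive characteristic nor a N\'eron--Ogg--Shafarevich criterion for K3 surfaces, and it yields projective models.
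\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

The following notation is in force everywhere.
\[\begin{array}{ll}
\cO_K & \mbox{a Henselian discrete valuation ring of mixed characteristic $(0,p)$}\\
K,\ k & \mbox{its fraction field and its residue field, which is perfect}\\
\Kb,\ \kb & \mbox{an algebraic closure of $K$ and its residue field}\\
G_K & \mbox{the Galois group of $\Kb$ over $K$}\\
\rho & \mbox{the reduction map from $\Kb$-points to $\kb$-points}\\
\omega,\ i & \mbox{elements of $\Kb^\times$ of order $3$ and $4$}
\end{array}\]
\begin{enumerate}
\item A \emph{smooth model} of a $K$-variety is a smooth proper algebraic space over $\cO_K$ with that generic fibre. \emph{Good reduction} means that one exists.
\item A \emph{family} is a smooth projective $\cO_K$-scheme whose geometric fibres are connected surfaces.
\end{enumerate}

\section{Introduction}

Let $A/K$ be an abelian surface with ordinary good reduction, and let $\cA$ be the abelian scheme extending it. Let $\tau$ be an automorphism of the abelian variety $A$ of finite order $n$, and assume that the minimal resolution $X=\Kum(A,\tau)$ of $A/\tau$ is a K3 surface. We ask whether $X$ has good reduction in the wild case $p\mid n$.

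The answer depends on the fixed points of $\sigma=\tau^{n/p}$, which has order $p$. Put
\[
T=A[1-\sigma](\Kb),\qquad T^\circ=\cA[1-\sigma]^\circ(\Kb),\qquad T^{\et}=\cA[1-\sigma](\kb).
\]
The connected-\'etale sequence gives an exact sequence of $G_K\times\langle\tau\rangle$-modules
\begin{equation}\label{sequence}
0\to T^\circ\to T\overset{\rho}{\to}T^{\et}\to 0.
\end{equation}
If $p=2$, then $\sigma=-1$ and $T=A[2](\Kb)$. For $n=p=2$, Lazda and Skorobogatov \cite[Theorem 2]{LS} showed that good reduction of $X$ is equivalent to the splitting of \eqref{sequence} as a sequence of $G_K$-modules. Zhao \cite{Zhao} settled the orders $3$, $4$ and $6$. Our purpose is to reprove Zhao's theorem, which is the following statement without its last sentence.

\begin{thm}\label{main}
Let $n\in\{3,4,6\}$ and $p\mid n$. The following condition is necessary and sufficient for $X=\Kum(A,\tau)$ to have good reduction.
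\begin{enumerate}
\item For $n=3$, $p=3$: $\omega\in K$, and \eqref{sequence} splits $G_K$-equivariantly.
\item For $n=4$, $p=2$: $i\in K$, the action of $G_K$ on $A[1-\tau](\Kb)$ is trivial, and \eqref{sequence} splits $G_K\times\langle\tau\rangle$-equivariantly.
\item For $n=6$, $p=2$: \eqref{sequence} splits $G_K$-equivariantly.
\item For $n=6$, $p=3$: $\omega\in K$, and \eqref{sequence} splits $G_K$-equivariantly.
\end{enumerate}
When the condition holds, $X$ has a smooth model that is a projective $\cO_K$-scheme.
\end{thm}

The only earlier proof that we know is the one in \cite{Zhao}. It finds equations for the singularities of $\cA_{\kb}/\tau$ (see also \cite{GH}), computes the Galois action on their resolutions, and checks that forming the quotient commutes with reduction. It then applies Artin's simultaneous resolution \cite{Artin} and the general theory of good reduction of K3 surfaces \cite{LM,CLL}. We use none of these steps. Instead we prove the two implications directly, and independently of each other.

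For sufficiency (Section \ref{construction}), we work only with smooth schemes. Several fixed points of $\sigma$ have the same reduction, and a splitting of \eqref{sequence} selects one from each such cluster. Blowing up the selected points, followed by one eigenline at each if $p=3$, separates the other fixed points. Further blow-ups make the fixed scheme a divisor, and then the quotient is smooth. The only coordinate calculation on $\cA$ concerns the cyclic permutation of the coordinates of $\bb{P}^2$.

For necessity (Section \ref{criterion}), we use the fact that a root of unity of $p$-power order reduces to $1$. This forces certain fractional combinations $\delta$ of exceptional curves of $X$ to become integral on the special fibre of any smooth model. If $\delta^2=-2$, then $\delta$ or $-\delta$ becomes effective, so no sum of Galois conjugates of $\delta$ is zero. Whenever the condition of the theorem fails, we write down a $\delta$ for which such a sum is zero.

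Several ideas are borrowed. Blowing up the image of a splitting first is the strategy of \cite{LS}, where it is applied to the singular scheme $\cA/\{\pm1\}$. Blow-ups of $\cA$ itself, with centres in the special fibre, are used in \cite{Mat}. The separation of a fixed scheme into a divisor and a residual part appears in \cite{Saito}, and its behaviour under blow-up parallels that of a plane vector field. The criterion for a smooth quotient is due to Kir\'aly and L\"utkebohmert \cite{KL}. Contraction of $(-1)$-curves in a family is classical; compare \cite[\S 9]{KU}. That $(-2)$-classes on the reduction can obstruct good reduction underlies \cite[\S 7]{LM} and \cite{CLL}. Finally, Proposition \ref{integrality} is a local analogue of the divisibility relations among the exceptional curves of a Kummer surface \cite{Nik}.

\section{Preliminaries}

\subsection{Fixed points on the abelian surface}

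Fix $\zeta\in\Kb^\times$ of order $n$. A non-zero regular $2$-form on $X$ pulls back to a $\tau$-invariant one on $A$, so $\tau$ has determinant $1$ on $\Lie A$. In characteristic $0$ the action of $\End(A)$ on $\Lie A$ is faithful. Hence $\tau$ has eigenvalues $\zeta,\zeta^{-1}$, and $\bb{Z}[\tau]\cong\bb{Z}[\zeta]$. In particular $1-\tau^j$ is an isogeny of $\cA$ for $0<j<n$.

\begin{lem}\label{orders}
\begin{enumerate}
\item The group $T$ is killed by $p$. Both $T^\circ$ and $T^{\et}$ have order $4$ if $p=2$, and order $3$ if $p=3$.
\item If $n=4$, then $A[1-\tau](\Kb)$ has order $4$ and its reduction $\cA[1-\tau](\kb)$ has order $2$.
\item If $p=2$ and $n\in\{4,6\}$, then $T^{\et}$ is free of rank one over $\Lambda=\bb{Z}[\tau]/2$. Its generators form one $\tau$-orbit, and each has stabilizer $\{\pm1\}$ in $\langle\tau\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
The number of geometric points in the kernel of an isogeny is multiplicative. For multiplication by $p$, it is $p^4$ on $A$ and $p^2$ on $\cA_k$. Now (1) and (2) follow from the identities $1-\sigma=2$ for $p=2$, $(1-\sigma)^2=-3\sigma$ for $p=3$, and $(1-\tau)^2=-2\tau$ for $n=4$.

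For (3), we have $\Lambda=\bb{F}_4$ if $n=6$. If $n=4$, then $\Lambda=\bb{F}_2[\tau]/(1-\tau)^2$, and $1-\tau$ does not kill $T^{\et}$ by (2). In both cases $T^{\et}\cong\Lambda$ and $\Lambda^\times=\langle\tau\rangle/\{\pm1\}$.
\end{proof}

\subsection{The residual fixed scheme}

Let $\cZ$ be a family. Call a finite set $S\subset\cZ(\Kb)$ \emph{\'etale} if it is $G_K$-stable and $\rho$ is injective on it. After extending $K$, its closure in $\cZ$ is a disjoint union of sections. So the closure is \'etale over $\cO_K$, and the blow-up $\Bl_S\cZ$ along it is a family whose fibres are the blow-ups of the fibres of $\cZ$.

Let $\gamma\neq1$ be an $\cO_K$-automorphism of $\cZ$ of finite order. Write $\Sigma\subset\cZ(\Kb)$ for the set of its isolated fixed points, and for $P\in\Sigma$ put
\[
\mu(P)=\#\{P'\in\Sigma:\rho(P')=\rho(P)\}.
\]
If $x,y$ are \'etale coordinates at a point of the fixed scheme of $\gamma$, then its ideal there is generated by $\gamma^*x-x$ and $\gamma^*y-y$. The local ring is factorial, so we can write
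\begin{equation}\label{factor}
\gamma^*x-x=ef,\qquad \gamma^*y-y=eg,\qquad\text{with $f,g$ coprime.}
\end{equation}

\begin{defn}
The \emph{residual scheme} $F$ of $\gamma$ is the closed subscheme of the fixed scheme defined locally by $(f,g)$.
\end{defn}

Thus $F$ is empty exactly when the fixed scheme is a Cartier divisor. In characteristic $0$ the fixed scheme is smooth, so $F_K$ is reduced and $F(\Kb)=\Sigma$.

Suppose that $F$ is finite over $\cO_K$. At a closed point of $F$, the elements $f,g$ and a uniformizer then form a regular sequence, so $F$ is flat. Consequently $\mu(P)$ is the length of $F_{\kb}$ at $\rho(P)$. In particular, \emph{a finite $F$ is \'etale if $\mu=1$ on $\Sigma$, and is empty if $\Sigma$ is empty.}

The formation of $F$ commutes with extensions of discrete valuation rings. When checking that a residual scheme is finite or \'etale, we therefore assume that $\cO_K$ is complete, $k=\kb$, and all points and eigenvalues concerned are rational. For $P\in\Sigma$ we then use formal coordinates $x,y$ vanishing along the section $P$. Since $P$ is isolated, $e(P)\neq0$, so $f,g\in(x,y)$. Let $f_d,g_d$ be their homogeneous parts of degree $d$, and let $M_P$ be the matrix of $(f_1,g_1)$. It has entries in $\cO_K$ and satisfies
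\[
d\gamma_P-1=e(P)M_P.
\]
A bar will denote reduction to $k$.

It is clear how blowing up $P$ changes $\Sigma$. If $d\gamma_P$ is scalar, the exceptional curve is fixed pointwise, and $P$ is removed from $\Sigma$. If $d\gamma_P$ has eigenvalues $\alpha\ne\beta$, then $P$ is replaced by the two eigenlines, at which the eigenvalues are $(\alpha,\beta/\alpha)$ and $(\beta,\alpha/\beta)$. The next lemma controls the special fibre.

\begin{lem}\label{blowup}
Suppose that $F$ is finite, and let $P\in\Sigma$.
\begin{enumerate}
\item We have $\mu(P)=1$ if and only if $\overline{M}_P$ is invertible, and $\mu(P)\geq4$ if $\overline{M}_P=0$. So if $d\gamma_P$ is scalar, then $\mu(P)=1$ or $\mu(P)\geq4$.
\item The residual scheme on $\Bl_P\cZ$ is finite if
\begin{enumerate}
\item[(a)] $\overline{M}_P$ is not scalar, or
\item[(b)] $d\gamma_P$ is scalar and $\mu(P)\leq4$.
\end{enumerate}
\end{enumerate}
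\end{lem}
\begin{proof}
We have $\mu(P)=\dim_k k[\![x,y]\!]/(\bar f,\bar g)$. The intersection number of two plane curve germs is at least the product of their multiplicities, with equality if and only if they have no common tangent. This proves (1). It also shows that if $\overline{M}_P=0$ and $\mu(P)=4$, then $\bar f_2$ and $\bar g_2$ are coprime. In that case $x\bar g_2-y\bar f_2\neq0$.

For (2), we must show that the new residual scheme has only finitely many points on the exceptional line $\ell$ of the special fibre. By symmetry it suffices to use the chart $y=tx$, where
\[
\gamma^*x-x=ef,\qquad \gamma^*t-t=e\,\frac{g-tf}{\gamma^*x}.
\]
At a fixed point on $\ell$, the ratio $\gamma^*x/x$ is a unit, because $\gamma$ preserves the exceptional divisor $x=0$. So $(g-tf)/x$ lies in the residual ideal. Its restriction to $\ell$ is $\bar g_1(1,t)-t\bar f_1(1,t)$, which is a non-zero polynomial in case (a).

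In case (b), $M_P$ is a scalar $c$, and we may remove a further common factor $x$. Thus $f/x$ and $(g-tf)/x^2$ lie in the residual ideal. Their restrictions to $\ell$ are $\bar c$ and $\bar g_2(1,t)-t\bar f_2(1,t)$. If $\bar c=0$, the second is non-zero by the first paragraph.
\end{proof}

\subsection{Smooth quotients}

\begin{lem}[cf.\ {\cite[Theorem 2]{KL}}]\label{smooth quotient}
If $\gamma$ has order $r\in\{2,3\}$ and $F$ is empty, then $\cZ/\gamma$ is a family.
\end{lem}
\begin{proof}
The quotient is projective, and smoothness descends along finite flat surjections \cite[17.7.7]{EGA}. So it suffices to show that $\cZ\to\cZ/\gamma$ is flat. It is \'etale outside the fixed scheme. Let $R$ be the local ring at a point of the fixed scheme. The ideal $I=(\gamma b-b:b\in R)$ is principal, so it is generated by $\gamma y-y$ for some $y\in R$. As $r\leq3$, the difference of any two distinct conjugates of $y$ generates $I$.

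Given $b\in R$, the divided differences $b_1=(\gamma b-b)/(\gamma y-y)$ and, for $r=3$, $(\gamma b_1-b_1)/(\gamma^2y-y)$ therefore lie in $R$. By Newton's formula, the polynomial of degree less than $r$ with value $\gamma^jb$ at each $\gamma^jy$ has coefficients in $R$. By uniqueness it is $\gamma$-invariant. Hence $1,\dots,y^{r-1}$ is a basis of $R$ over $R^\gamma$.
\end{proof}

\begin{prop}\label{etale residual}
Suppose that $\gamma$ has order $2$ or $3$ and that $F$ is \'etale. Then there is a family $Q(\cZ,\gamma)$ with generic fibre birational to $\cZ_K/\gamma$, on which every automorphism of $\cZ$ commuting with $\gamma$ acts. For order $2$, it is $(\Bl_\Sigma\cZ)/\gamma$.
\end{prop}
\begin{proof}
The set $\Sigma$ is \'etale, and we blow it up. If $d\gamma_P$ is scalar, as it always is for order $2$, then the new residual scheme is finite above $P$ by Lemma \ref{blowup}(2b), hence empty there.

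Otherwise $d\gamma_P$ has eigenvalues $\omega,\omega^2$, so $M_P$ has eigenvalues $\lambda$ and $(1+\omega)\lambda$, where $\lambda=(\omega-1)/e(P)$. They are units by Lemma \ref{blowup}(1), and so is their difference $\omega\lambda$. Thus Lemma \ref{blowup}(2a) applies, and the two eigenlines have distinct reductions. The new residual scheme is therefore \'etale. At its points the differential is the scalar $\omega$ or $\omega^2$, so a second blow-up makes it empty.

Now take the quotient and apply Lemma \ref{smooth quotient}. All centres were stable under the centralizer of $\gamma$.
\end{proof}

\subsection{Passing to the minimal model}

\begin{lem}\label{contraction}
If the generic fibre of a family $\cY$ is birational to a K3 surface $X$, then $X$ is the generic fibre of a family.
\end{lem}
\begin{proof}
The map $\cY_K\to X$ is a morphism, and is geometrically a composite of $r=-c_1(\cY_K)^2$ point blow-ups. We use induction on $r$. Let $r>0$ and $Y=\cY_{\kb}$. By semicontinuity $Y$ has an effective canonical divisor $\kappa$, and $\kappa^2=-r<0$. Some component $C_1$ of $\kappa$ has $\kappa\cdot C_1<0$, and is thus a $(-1)$-curve. Distinct $(-1)$-curves on $Y$ are disjoint, since otherwise their sum would be nef and have negative intersection with $\kappa$.

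Let $C$ be the union of the Galois conjugates of $C_1$, which is defined over $k$. Let $Y'$ be the smooth surface obtained by contracting it. Since $H^1(C,\cO_C(C))=0$, the Hilbert scheme of $\cY$ is smooth over $\cO_K$ at $C$. By Hensel's lemma, $C$ lifts to a relative effective divisor $\cC$.

Choose $H$ very ample on $\cY$ with $H^1(Y,mH)=0$ for all $m\geq1$. Put $d=H\cdot C_1$ and $L=H+d\,\cC$. Then $L|_Y$ is the pull-back of a divisor on $Y'$, which is ample by Nakai's criterion. For $1\le j\leq md$, the divisor $mH+jC$ has non-negative degree on each component of $C$. Induction on $j$ gives $H^1(Y,mL)=0$.

It follows that $R=\bigoplus_{m\ge0}H^0(\cY,mL)$ satisfies $R\otimes\kb=\bigoplus_{m\ge0}H^0(Y,mL)$. By Nakayama's lemma $R$ is finitely generated. So $\Proj R$ is flat and projective with geometric special fibre $Y'$, and is therefore a family. It is birational to $\cY$ because $L-H$ is effective, and it has a smaller $r$.
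\end{proof}

\subsection{Specialization of divisors}

Let $\cX$ be a smooth model of a K3 surface $X$. Its special fibre is a projective surface \cite[V.4.10]{Knutson} with trivial canonical bundle and $\chi(\cO)=2$. Taking closures of divisors defines a $G_K$-equivariant map $\spe:\Pic(X_{\Kb})\to\Pic(\cX_{\kb})$ that preserves intersection numbers.

Let $W$ be an integral three-dimensional scheme, flat and projective over $\cO_K$, with a morphism $\beta:W\to\cX$. For a line bundle $N$ on $W$ we have
\begin{equation}\label{pushforward}
\spe\bigl(\beta_*(c_1(N)\cap[W_K])\bigr)=\beta_*(c_1(N)\cap[W_k]),
\end{equation}
since specialization commutes with Chern classes and proper push-forward \cite[\S 20.3]{Fulton}. It does not matter that $\cX$ is only an algebraic space. The compatibility with $\beta_*$ is the equality of cycles $\beta_*[D_k]=(\beta_*[D])_k$ for horizontal prime divisors $D\subset W$, and this can be checked \'etale locally on $\cX$.

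\begin{lem}\label{obstruction}
Let $\delta\in\Pic(X_{\Kb})\otimes\bb{Q}$ satisfy $\delta^2=-2$, and suppose that $\spe(\delta)$ is the class of a line bundle. Then $\theta_1\delta+\dots+\theta_r\delta\neq0$ for all $r\geq1$ and $\theta_1,\dots,\theta_r\in G_K$.
\end{lem}
\begin{proof}
By Riemann--Roch and Serre duality, $\spe(\delta)$ or $-\spe(\delta)$ is the class of a non-zero effective divisor. Let $h$ be an ample class on $\cX_k$. Then $h\cdot\spe(\theta\delta)=h\cdot\spe(\delta)\neq0$ for every $\theta\in G_K$.
\end{proof}

\section{Construction of the smooth models}\label{construction}

By Lemma \ref{contraction}, the following proposition gives the sufficiency part of Theorem \ref{main}, including projectivity.

\begin{prop}\label{sufficiency}
If the condition of Theorem \ref{main} holds, there is a family whose generic fibre is birational to $A/\tau$.
\end{prop}

Let $S\subset T$ be the image of a $G_K$-equivariant splitting of \eqref{sequence}. It is an \'etale set, and we may take it to be $\tau$-stable. For $n=4$ this is assumed. For $p=3$ it is automatic, as $\tau$ acts on $T$ by $\pm1$. For $n=6$ and $p=2$, we average the splitting over $\langle\tau^2\rangle$, which has odd order.

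We first construct a family $\cY$ with an action of $\tau$ whose generic fibre is birational to $A/\sigma$. This is done in Section \ref{order 2} for $p=2$ and in Section \ref{order 3} for $p=3$. We then divide $\cY$ by $\tau$.

\subsection{The order $2$, $p=2$ case}\label{order 2}

\begin{lem}\label{involution}
Let $\gamma$ be an involution of a family $\cZ$ with finite residual scheme and $\mu\leq4$. Let $S'\subset\Sigma$ be an \'etale set such that $\rho(P)\in\rho(S')$ whenever $\mu(P)=4$. Then the residual scheme on $\Bl_{S'}\cZ$ is \'etale.
\end{lem}
\begin{proof}
At every isolated fixed point the differential is $-1$. By Lemma \ref{blowup}(2b) the new residual scheme is finite. Its $\Kb$-points form the set $\Sigma\setminus S'$, and at most three of them have the same reduction. By Lemma \ref{blowup}(1), their reductions are then all distinct.
\end{proof}

Let $p=2$. The fixed scheme of $\sigma=-1$ is $\cA[2]$, which is finite with $\mu=4$. We apply Lemma \ref{involution} to $S$, and then Proposition \ref{etale residual}. This gives families
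\begin{equation}\label{tower}
\cZ_1=\Bl_S\cA,\qquad \cZ_2=\Bl_{T\setminus S}\cZ_1,\qquad \cY=\cZ_2/\sigma,
\end{equation}
and $\tau$ acts on each of them.

\subsection{The order $3$, $p=3$ case}\label{order 3}

Let $p=3$, with $n=3$ or $6$. Put $\cZ_1=\Bl_S\cA$, and let $S'\subset\cZ_1(\Kb)$ consist of the $\omega$-eigenlines of $d\sigma$ at the points of $S$. This set is $\tau$-stable, and it is \'etale because $\omega\in K$. Put $\cZ_2=\Bl_{S'}\cZ_1$.

\begin{lem}
The residual scheme of $\sigma$ on $\cZ_2$ is \'etale.
\end{lem}
\begin{proof}
Extend $\cO_K$ as before. Translations by points of $S$ commute with $\sigma$, so it suffices to work above the origin of $\cA_k$. Since $\cA_k$ is ordinary, the formal group of $\cA$ is isomorphic to $\widehat{\bb{G}}_m^2$ \cite[\S 2]{Katz}. Its character group is torsion-free of rank one over the discrete valuation ring $\bb{Z}_3[\sigma]\cong\bb{Z}_3[\omega]$, hence free. This determines the formal group together with $\sigma$. We may therefore identify it with the completion of the torus $\bb{G}_m^3/\bb{G}_m\subset\bb{P}^2$ at $[1:1:1]$, with $\sigma[w_0:w_1:w_2]=[w_1:w_2:w_0]$.

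In the coordinates $x=(w_1-w_0)/w_0$ and $y=(\omega w_0+\omega^2w_1+w_2)/w_0$,
\[
\sigma(x,y)=\Bigl(\frac{\omega x+y}{1+x},\ \frac{\omega^2y}{1+x}\Bigr).
\]
At the origin we can take $e=1$, and $d\sigma-1$ reduces to a non-zero nilpotent matrix. So the residual scheme on $\cZ_1$ is finite by Lemma \ref{blowup}(2a). Its $\Kb$-points in this region are the two eigenlines and the points $[1:\omega:\omega^2]$ and $[1:\omega^2:\omega]$. With $t=y/x$, these are
\[
(x,t)=(0,0),\quad(0,\omega^2-\omega),\quad(\omega-1,0),\quad(\omega^2-1,\omega^2-\omega).
\]
The first lies in $S'$. There $d\sigma$ is the scalar $\omega$ and $\mu=4$, so the residual scheme on $\cZ_2$ is finite by Lemma \ref{blowup}(2b). Dividing coordinates by $\omega-1$, we see that the other three points reduce to $[0:1]$, $[1:0]$ and $[2:1]$ on the new exceptional line. These are distinct.
\end{proof}

We put $\cY=Q(\cZ_2,\sigma)$. For $n=3$, this proves Proposition \ref{sufficiency}.

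\subsection{The order $4$, $p=2$ case}

We use the families \eqref{tower}, and first show that the whole fixed scheme of $\tau$ on $\cZ_2$ is finite.

Suppose that $\tau$ acts on a family with finite fixed scheme and $\mu\leq3$. At a fixed point $P$ we can take $e=1$, so the reduction of $d\tau_P-1$ is non-zero by Lemma \ref{blowup}(1). It is nilpotent, since $\tau^4=1$ and $p=2$. So the reduction of $d\tau_P$ is not scalar, and after blowing up $P$ the exceptional line in the special fibre is not fixed pointwise. Hence the fixed scheme stays finite when we blow up any $\tau$-stable \'etale set.

This applies to $\cA$, where $\mu=2$ by Lemma \ref{orders}(2). As $\rho:S\to T^{\et}$ is a $\tau$-equivariant bijection, exactly one point in each fibre of $A[1-\tau](\Kb)\to\cA[1-\tau](\kb)$ lies in $S$. On $\cZ_1$ that point is replaced by two eigenlines, so $\mu\leq3$ and the argument applies again. Thus the fixed scheme on $\cZ_2$ is finite. Its $\Kb$-points are the two eigenlines at each point of $A[1-\tau](\Kb)$, and four of them lie above each of the two points of $\cA[1-\tau](\kb)$.

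The image in $\cY$ of a geometric point $z$ of $\cZ_2$ is $\tau$-fixed if and only if $\tau z\in\{z,\tau^2z\}$, that is, $\tau z=z$. So, in both fibres, the fixed points of the involution $\tau$ of $\cY$ correspond bijectively to those on $\cZ_2$. Its fixed scheme is therefore finite, with $\mu\leq4$.

Let $S'\subset\cY(\Kb)$ be the image of the $i$-eigenlines at the two points of $S\cap A[1-\tau](\Kb)$. It is $G_K$-stable because $i\in K$, and it contains one point from each group of four. By Lemma \ref{involution} and Proposition \ref{etale residual}, $Q(\Bl_{S'}\cY,\tau)$ is the required family.

\subsection{The order $6$ cases}

Here $\tau$ acts on $\cY$ with order $6/p$, which is invertible in $\cO_K$. Its fixed scheme is then smooth over $\cO_K$ \cite[Proposition 3.4]{Edi}, so it is the disjoint union of a divisor and an \'etale scheme. Proposition \ref{etale residual} applies, and $Q(\cY,\tau)$ is the required family. This completes the proof of Proposition \ref{sufficiency}.

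\section{Good reduction criterion}\label{criterion}

It remains to prove necessity. From now on, $\cX$ is an arbitrary smooth model of $X=\Kum(A,\tau)$.

\subsection{The general situation}

We first label the exceptional curves in characteristic $0$. Let $P\in A(\Kb)$ have stabilizer of order $m=m_P>1$ in $\langle\tau\rangle$. Choose local parameters $u,v$ at $P$ that $\tau^{n/m}$ multiplies by $\zeta^{n/m}$ and $\zeta^{-n/m}$. The image of $P$ is an $A_{m-1}$ singularity. Its resolution is a chain of $(-2)$-curves $E_{P,1},\dots,E_{P,m-1}$, where $u^m$ and $v^m$ vanish along $E_{P,j}$ to orders $j$ and $m-j$.

If $\varphi\in\Kb(A)^\times$ satisfies $\tau^*\varphi=\zeta^a\varphi$, then $\varphi/u^a$ is invariant under the stabilizer of $P$. Hence
\begin{equation}\label{valuation}
\frac1n\ord_{E_{P,j}}(\varphi^n)\equiv\frac{aj}{m_P}\pmod{\bb{Z}}.
\end{equation}
The case $a=1$ shows that the labelling depends only on the $\tau$-orbit of $P$. An element $\theta\in G_K$ sends $E_{P,j}$ to $E_{\theta P,j}$ if $\theta\zeta=\zeta$, and to $E_{\theta P,m-j}$ if $\theta\zeta=\zeta^{-1}$. We write $(c_1,\dots,c_{m-1})_P$ for $\sum_jc_jE_{P,j}$.

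\begin{prop}\label{integrality}
Let $z\in\cA(\kb)$ have non-trivial stabilizer, and let $a$ be an integer such that $\zeta^a$ has $p$-power order. Let $\delta$ be a $\bb{Q}$-linear combination of the curves $E_{P,j}$ with $\rho(P)=z$, in which each such curve has coefficient congruent to $aj/m_P$ modulo $\bb{Z}$. Then $\spe(\delta)$ is the class of a line bundle.
\end{prop}
\begin{proof}
We may extend $K$ so that $\zeta$, the points $P$ and the curves $E_{P,j}$ are defined over it. Let $q:\cA\to\cA/\tau$ be the quotient map, and let $B$ be the image of $\bigcup_{0<j<n}\cA[1-\tau^j]$. Since $B$ is finite over the Henselian ring $\cO_K$, each of its connected components has a single closed point. Let $B_z$ be the component containing $q(z)$.

Let $\cM\subset q_*\cO_{\cA}$ be the subsheaf on which $\tau^*=\zeta^a$. Over the complement $\cU$ of $B$, the map $q$ is a $\langle\tau\rangle$-torsor. \'Etale locally on $\cU$, the sheaf $\cM$ is therefore generated by the function with values $1,\zeta^a,\zeta^{2a},\dots$ on the $n$ sheets. But $\zeta^a$ reduces to $1$. So \emph{the line bundle $\cM|_{\cU_k}$ is generated by the constant function $1$}.

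Choose an integral projective $\cO_K$-scheme $W$ with birational morphisms $\alpha:W\to\cA/\tau$ and $\beta:W\to\cX$, compatible with $X\to A/\tau$, such that $\cL=\cM\cdot\cO_W\subset K(A)$ is invertible. To obtain it, apply Chow's lemma \cite[IV.3.1]{Knutson} to $\cX$, take the closure of the graph of the rational map to $\cA/\tau$, and blow up $\cM$, viewed as a fractional ideal.

The $n$-th powers of local generators of $\cL$ define a Cartier divisor $\Delta$ on $W$. It is supported on $\alpha^{-1}(B)$, and $\cO(-\Delta)=\cL^{\otimes n}$. Let $\Delta_z$ be its part above $B_z$, which is again Cartier.

We claim that $\cO(\Delta_z)|_V\in n\Pic(V)$ for every reduced irreducible component $V$ of $W_k$. If $\alpha(V)\subset B$, then $\alpha(V)$ is a point. Near $V$ the divisor $\Delta_z$ is then either $\Delta$ or $0$, and the claim holds. Otherwise the constant function $1$ gives a rational section $s$ of $\cL|_V$, which generates it above $\cU_k$. The section $s^{\otimes n}$ corresponds to the rational section $1$ of $\cO(-\Delta)|_V$, so $n\dv(s)=-\Delta|_V$ as Cartier divisors. Both $\dv(s)$ and $\Delta|_V$ are supported above $B$. Taking their parts above $B_z$ proves the claim.

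Let $D$ be the push-forward to $X$ of the generic fibre of $\Delta_z$. By the claim and \eqref{pushforward}, $\spe(D)\in n\Pic(\cX_k)$. The divisor $D$ is supported on the curves $E_{P,j}$ with $\rho(P)=z$. Above the generic point of such a curve, $\beta$ is an isomorphism and $\Delta_z=\dv(\varphi^n)$ for a local generator $\varphi$ of $\cL$. By \eqref{valuation}, $D/n-\delta$ has integer coefficients, and the proposition follows.
\end{proof}

We say that a class $\delta$ as in Proposition \ref{integrality} has \emph{type $(z,a)$}. In each case below, failure of the condition in Theorem \ref{main} gives such a class with $\delta^2=-2$ and a vanishing sum of conjugates. This contradicts Lemma \ref{obstruction}.

\subsection{The order $3$, $p=3$ case}\label{nec 3}

On a chain of two curves, each of $(1,2)_P$, $(1,-1)_P$ and $(-2,-1)_P$ has square $-6$. The class
\[
\delta=\tfrac13\sum_{P\in T^\circ}(1,-1)_P
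\]
thus has type $(0,1)$ and square $-2$. If some $\theta\in G_K$ moved $\omega$, it would reverse the chains, giving $\delta+\theta\delta=0$. Hence $\omega\in K$.

Suppose that \eqref{sequence} does not split. By Maschke's theorem, some $\theta\in G_K$ acts on $T$ with order $3$. It acts trivially on $T^\circ$ and $T^{\et}$, which have order $3$. So it cyclically permutes the three points $P,\theta P,\theta^2P$ of $T$ above a non-zero $z\in T^{\et}$. The class
\begin{equation}\label{three}
\delta=\tfrac13(1,2)_P+\tfrac13(1,-1)_{\theta P}+\tfrac13(-2,-1)_{\theta^2P}
\end{equation}
has type $(z,1)$ and square $-2$, and $\delta+\theta\delta+\theta^2\delta=0$. This is a contradiction.

\subsection{The order $4$, $p=2$ case}\label{nec 4}

By Lemma \ref{orders}(2), $\tau$ fixes exactly two points $0,P$ of $T^\circ$. The other two have stabilizer of order $2$. So the class
\[
\delta=\tfrac12(1,0,-1)_0+\tfrac12(1,0,-1)_P
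\]
has type $(0,2)$ and square $-2$. Any $\theta\in G_K$ that moves $i$ sends it to $-\delta$. Hence $i\in K$.

Let $z$ generate $T^{\et}$ over $\Lambda$. Its stabilizer is $\{\pm1\}$. So the points above $z$ with non-trivial stabilizer are the four points of $T$ above $z$. They lie in distinct $\tau$-orbits and give four disjoint $(-2)$-curves $E_1,\dots,E_4$. The $\tau$-orbit of $z$ is $G_K$-stable by Lemma \ref{orders}(3), so $G_K$ permutes these curves.

Suppose that none of them is fixed. Then every $G_K$-orbit among them has even size, so we can choose the signs in
\begin{equation}\label{four}
\delta=\tfrac12(\pm E_1\pm E_2\pm E_3\pm E_4)
\end{equation}
to sum to zero on each orbit. This class has type $(z,1)$ and square $-2$, and the sum of its conjugates is zero, a contradiction.

Thus some $P'\in T$ above $z$ has a $G_K$-stable $\tau$-orbit. The submodule $\Lambda P'$ is stable under $G_K\times\langle\tau\rangle$ and maps isomorphically onto $T^{\et}$, so it splits \eqref{sequence}. Taking $\tau$-invariants shows that $A[1-\tau](\Kb)$ is a direct sum of two $G_K$-modules of order $2$. Hence $G_K$ acts trivially on it.

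\subsection{The order $6$, $p=2$ case}

Lemma \ref{orders}(3) holds here too, and the class \eqref{four} has type $(z,3)$. The argument of Section \ref{nec 4} therefore gives a splitting $\Lambda P'$ of \eqref{sequence}.

\subsection{The order $6$, $p=3$ case}

Reduction is injective on $A[2](\Kb)$. So the points reducing to $0$ with non-trivial stabilizer are those of $T^\circ=\{0,\pm P\}$. Here $m_0=6$ and $m_P=3$, and $\{\pm P\}$ is one $\tau$-orbit. The class
\[
\delta=\tfrac13(-1,1,0,-1,1)_0+\tfrac13(1,-1)_P
\]
has type $(0,4)$ and square $-2$. Any $\theta\in G_K$ that moves $\omega$ sends it to $-\delta$. Hence $\omega\in K$.

A non-zero $z\in T^{\et}$ has stabilizer $\langle\sigma\rangle$. So the three points of $T$ above it lie in distinct $\tau$-orbits, and they are the only points above it with non-trivial stabilizer. If \eqref{sequence} does not split, the class \eqref{three} has type $(z,4)$ and gives the same contradiction as in Section \ref{nec 3}. Theorem \ref{main} is now proved.

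\begin{rem}
The end of Section \ref{nec 4} shows that, in Theorem \ref{main}(2), the condition on $A[1-\tau](\Kb)$ follows from the splitting.
\end{rem}

\begin{rem}
The same arguments give the ordinary case of the theorem of Lazda and Skorobogatov, where $n=p=2$. Sufficiency is Section \ref{order 2}. Conversely, the classes \eqref{four} show that the stabilizer in $G_K$ of any $z\in T^{\et}$ fixes a point of $T$ above $z$. So $\rho$ has a $G_K$-equivariant set-theoretic section $s$ over the three non-zero elements of $T^{\et}$. The sum $c$ of its values is a $G_K$-invariant element of $T^\circ$. The three points $s(z)+c$ have sum zero, so together with $0$ they form a $G_K$-stable complement to $T^\circ$.
\end{rem}

\section{An example}

We apply the theorem to two of the automorphisms of the square of an elliptic curve that are considered in \cite[\S 5]{Zhao}.

\begin{exmp}
Let $C/\bb{Q}_2$ be the elliptic curve $y^2+xy=x^3-x^2-2x-1$. Its discriminant is $-7^3$, and its reduction is ordinary. The $x$-coordinates of its points of order $2$ are the roots of $(x-2)(4x^2+5x+2)$. They lie in $\bb{Q}_2$ because $-7$ is a $2$-adic square. Let $S_0$ be generated by a point of order $2$ with non-zero reduction. For $A=C\times C$, the subgroup $S_0\times S_0$ is a complement to $T^\circ$ that is stable under the Galois group and under $\GL_2(\bb{Z})$.

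For $\tau(P,Q)=(P+Q,-P)$, of order $6$, Section \ref{construction} therefore gives a smooth projective model of $\Kum(A,\tau)$ over $\bb{Z}_2$. For $\tau(P,Q)=(-Q,P)$, of order $4$, it gives one over $\bb{Z}_2[i]$. In the latter case, the first class in Section \ref{nec 4} excludes a smooth model over any finite extension of $\bb{Q}_2$ that does not contain $i$.
\end{exmp}

\end{document}
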